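\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ww}{\mathfrak w}
\newcommand{\norm}{\mathbf N}
\newcommand{\new}{\mathrm{new}}
\newcommand{\bad}{\mathrm{bad}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
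\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Diophantine definitions with two unknowns]{Diophantine definitions with two unknowns over large subrings of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 11D59, 11G05, 11N36}
\keywords{Hilbert's Tenth Problem, Diophantine definition, Diophantine model, norm form, elliptic curve}

\begin{abstract}
Let $K$ be any number field. First, we construct recursive sets $\cS$ of primes of $K$, of density arbitrarily close to $1$, such that every listable subset of $\OO_{K,\cS}^n$, for every $n$, is defined by one polynomial equation with two unknowns. The equation has at most one solution for each value of the parameters. The number two is best possible, already for the subset $\Z$. Second, we construct a recursive $\cS$ of density $1$ and a Diophantine model of $\Z$ over $\OO_{K,\cS}$ whose operations need only one unknown. Third, for a recursive $\cS$ of density $1$, Hilbert's Tenth Problem over $\OO_{K,\cS}$ is undecidable for plane cubics.
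\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, the subsets of $\Z^n$ definable by polynomial equations are exactly the listable (recursively enumerable) ones. Hence Hilbert's Tenth Problem is undecidable. Over any ring with such a theorem one would like to know how few unknowns are needed, since this indicates the dimension in which undecidability begins.

\begin{definition}
Let $R$ be a subring of a number field. A set $A\subseteq R^n$ is \emph{Diophantine with $k$ unknowns} if for some polynomial $f$ over $R$,
\[
 A=\{a\in R^n: f(a,x)=0\text{ for some }x\in R^k\}.
\]
A \emph{Diophantine model of $\Z$} is a Diophantine set, identified with $\Z$ in such a way that the graphs of addition and multiplication are Diophantine.
\end{definition}

A norm form turns a finite system of equations into one equation in the same unknowns, so we may use systems freely.

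\begin{definition}
Write $\cP_K$ for the set of finite primes of a number field $K$. For $\cS\subseteq\cP_K$, the ring $\OO_{K,\cS}$ consists of the elements of $K$ with no pole outside $\cS$. The \emph{density} of $\cS$ is its natural density, with primes ordered by their norm $\norm\pp$.
\end{definition}

Extending work of Poonen \cite{Po} over $\Q$, Poonen and Shlapentokh \cite[Theorems 1.8 and 1.9]{PS} proved two theorems about these rings. For $K$ totally real or CM, they found sets $\cS$ of density greater than $1-\varepsilon$ for which $\OO_{K,\cS}$ has an infinite Diophantine subset that is discrete and closed in a given completion $K_\pp$. For $K$ having an elliptic curve of rank $1$, they found sets $\cS$ of density $1$ admitting an infinite Diophantine set discrete in every completion, and others admitting a Diophantine model of $\Z$. Complementary subrings were treated in \cite{EES}. The rank hypothesis is now known to hold for every $K$ \cite{KP,Zy}.

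Much more has been proved recently. Following OpenAI's negative solution of Hilbert's Tenth Problem over $\Q$ \cite{OAI}, Bhargava and Burungale \cite{BB1}, among others, showed that $\Z$ is Diophantine in $\Q$. They extended this to all subrings of totally real fields, and to all number fields under the $abc$ conjecture \cite{BB2}. The number of unknowns required, however, has not been determined. Prunescu and Negulescu \cite{PN} define $\Z$ in $\Q$ with ten unknowns, a count that they also credit to Brox; they use recently announced proofs of the $abc$ and Vojta conjectures. Fehm and Hu \cite{FH} show that some fixed number of unknowns serves for all listable subsets of all $\Q^n$, and indicate the value $2801$. Over $\Z$, Sun and Xie represent listable sets with five unknowns (see the introduction of \cite{Sun}), and representations with a unique solution have been announced in \cite{OAI2}.

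In the other direction, if $\cS$ is recursive, then a set defined over $\OO_{K,\cS}$ with one unknown is recursive. So the most that one can ask is the following.

\begin{question}
Is there a large recursive subring of $K$ over which every listable set is Diophantine with two unknowns?
\end{question}

We show that there is, for every $K$.

\begin{theorem}\label{T:main}
Let $K$ be a number field, let $\cS_0\subset\cP_K$ be finite, and let $\varepsilon>0$. There are disjoint recursive sets $\cT_1,\cT_2\subseteq\cP_K$, where $\cT_1$ contains $\cS_0$ and has density $0$ and $\cT_2$ has density less than $\varepsilon$, with the following properties.
\begin{enumerate}
\item For every $n\ge1$ and every listable $A\subseteq K^n$ there is $f\in\OO_K[t_1,\dots,t_n,y,z]$, of degree bounded independently of $A$, such that whenever $\cT_1\subseteq\cS\subseteq\cP_K-\cT_2$ and $a\in\OO_{K,\cS}^n$,
\[
 \#\{(y,z)\in\OO_{K,\cS}^2:f(a,y,z)=0\}=
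 \begin{cases}1&\text{if }a\in A,\\0&\text{if }a\notin A.\end{cases}
\]
\item Over none of these rings is $\Z$ Diophantine with one unknown.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:main}
For $K$, $\cS_0$ and $\varepsilon$ as above, there is a recursive $\cS\supseteq\cS_0$ of density greater than $1-\varepsilon$ such that the following hold for $R=\OO_{K,\cS}$.
\begin{enumerate}
\item Every Diophantine subset of every $R^n$ is Diophantine with two unknowns. The least number of unknowns in a definition of $\Z$ is two.
\item Some infinite subset of $R$, Diophantine with two unknowns, is discrete in every completion $K_v$, and closed whenever $v$ is archimedean or $v\in\cS$.
\item The $R$-points of a surface form a Diophantine model of $\Z$ that uses no unknowns.
\item Solvability in $R$ is undecidable for equations in two variables of bounded degree.
\end{enumerate}
\end{corollary}

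Part (2) contains the first theorem of \cite{PS}. We do not know whether $\cT_2$ can have density $0$ in Theorem~\ref{T:main}, and the theorem gives no new bound over $\Z$ or $\Q$ themselves. In density $1$ we prove the following sharper forms of the model and the undecidability result of \cite{PS}.

\begin{theorem}\label{T:one}
Let $K$ be a number field.
\begin{enumerate}
\item There are disjoint recursive sets $\cT_1',\cT_2'$ of density $0$ and an affine curve such that, whenever $\cT_1'\subseteq\cS\subseteq\cP_K-\cT_2'$, the $\OO_{K,\cS}$-points of the curve form a Diophantine model of $\Z$ in which addition and multiplication are each defined with one unknown.
\item There are disjoint recursive sets $\cT_1'',\cT_2''$ of density $0$ such that, whenever $\cT_1''\subseteq\cS\subseteq\cP_K-\cT_2''$, no algorithm decides whether a cubic polynomial in $\OO_K[u,v]$ has a zero in $\OO_{K,\cS}^2$.
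\end{enumerate}
\end{theorem}

The proofs are unconditional and use none of the results of 2026 mentioned above. The idea of building $\cS$ so that a variety has prescribed integral points is Poonen's \cite{Po}, and the use of inert primes to obtain density near $1$ is Shlapentokh's (see \cite[\S2]{PS}). The main difficulty in Theorem~\ref{T:main} is that inverting the primes needed by one point may make other points integral, possibly of enormous height. We exclude this by combining the Maynard--Tao sieve \cite{May,Poly,CHLPT} with a height inequality of the kind proved by Amoroso, Masser and Zannier \cite{AMZ}. Patterns of primes enter the subject in other ways in \cite{KP,Zy,BB2}, and polynomial maps with finite fibers replace a pairing function also in \cite{FH}.

\section{Using Norm Forms}

In this section we prove Theorem~\ref{T:main} and Corollary~\ref{C:main}.

\subsection{Preliminary results}

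Let $d=[K:\Q]$. Normalize the absolute values $\|\cdot\|_v$ so that the product formula holds, and use the maximum norm on vectors. The height of a nonzero vector $\xi$ is $h(\xi)=\sum_v\log\|\xi\|_v$, and that of $y\in K$ is $h(y)=\sum_v\log^+\|y\|_v$. Linear forms on $K^{D+1}$ are \emph{in general position} if any $D+1$ of them are independent. Our first lemma is a weak form of a theorem of Ru and Wong \cite{RW}.

\begin{lemma}\label{L:subspace}
Let $\lambda_1,\dots,\lambda_m$, with $m>D$, be in general position on $K^{D+1}$, and let $\Sigma$ be a finite set of places. Put $\mu_j(\xi)=\sum_{v\in\Sigma}\log(\|\xi\|_v/\|\lambda_j(\xi)\|_v)$. If no $\lambda_j(\xi)$ vanishes, then
\[
 \sum_j\mu_j(\xi)\le(D+2)^2h(\xi)+O(1).
\]
\end{lemma}

\begin{proof}
At each $v$ the terms $\log(\|\xi\|_v/\|\lambda_j(\xi)\|_v)$ are bounded below, and all but the largest $D$ are bounded above. So it suffices to show, for each choice of indices $j(v)$, that
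\[
 \sum_{v\in\Sigma}\log(\|\xi\|_v/\|\lambda_{j(v)}(\xi)\|_v)\le(D+2)h(\xi)+O(1).
\]
We prove this on each subspace $V$ on which no $\lambda_j$ vanishes identically, by induction on $\dim V$. Dimension $1$ is trivial. In general, complete each $\lambda_{j(v)}$ to a basis of the dual of $V$. The Subspace Theorem \cite[Theorem~7.2.2]{BG} says that the analogous sum over all forms in these bases is at most $(\dim V+1)h(\xi)+O(1)$ outside finitely many proper subspaces. The added terms are bounded below, and induction handles the subspaces.
\end{proof}

Fix distinct $c_1,\dots,c_t\in K$. A \emph{monomial} will mean a product of nonnegative powers of the polynomials $Y+c_\nu$. The next lemma is a variant of the main estimate of \cite{AMZ}, and like it is proved by Thue's method.

\begin{lemma}\label{L:thue}
Let $s\ge3$ and $\delta=1/(4s^2)$. Let $g_1,\dots,g_s$ be pairwise coprime monomials with $(1-\delta)e\le\deg g_i\le e$. Suppose that $\sum_iA_ig_i(y)=0$, where $y\in K$ and $0\ne A\in K^s$. If $e$ and $h(y)$ are sufficiently large in terms of $K$, $s$ and the $c_\nu$, then $h(A)\ge\delta e\,h(y)$.
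\end{lemma}

\begin{proof}
We prove the stronger estimate
\begin{equation}\label{E:thue}
 h(A)\ge\Bigl(\frac1{2s}-\delta\Bigr)e\,h(y)-O(e+h(y)).
\end{equation}
Rescaling $Y$ affects only the error term, so assume that $c_\nu\in\OO_K$. Call a polynomial over $\OO_K$ \emph{small} if all conjugates of its coefficients have absolute value at most $\exp O(e)$. Put $k=\lceil e/(s-3/2)\rceil$, so that
\begin{equation}\label{E:k}
 (s-2)k\le\Bigl(1-\frac1{2s}\Bigr)e+s.
\end{equation}
The identity $\sum P_ig_i=0$ with $\deg P_i\le k$ amounts to at most $(s-1/2)(k+1)$ linear equations in $s(k+1)$ coefficients. By Siegel's lemma it has a nonzero solution in small polynomials. Put $f_i=P_ig_i$.

Suppose that $s'\le s-1$ nonzero $f_i$ form a minimal linearly dependent family. Any $s'-1$ of them have the same nonzero Wronskian up to a scalar, and its degree is at most $(s'-1)(e+k)$. At a root of one of the corresponding $g_i$, it vanishes to order at least that of $g_i$ minus $s$. The $g_i$ are coprime, so
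\[
 s'(1-\delta)e-st\le(s'-1)(e+k).
\]
Thus $(1-s\delta)e\le(s-2)k+st$, which contradicts \eqref{E:k} for large $e$. Since $\sum f_i=0$, it follows that all $f_i$ are nonzero and that $f_1,\dots,f_{s-1}$ are independent.

Their Wronskian $W$ is small and has degree $O(e)$. If it vanishes to order $w$ at $y$, multiplicativity of the Mahler measure gives $w\,h(y)=O(e)$. Expanding $W^{(w)}(y)\ne0$ shows that the vectors $(f_i^{(l)}(y))_i$ with $l\le w+s$ span the hyperplane $\sum x_i=0$. By Leibniz's rule, for these $l$,
\[
 \frac{f_i^{(l)}}{l!}\prod_\nu(Y+c_\nu)^l=P_{il}\,g_i
\]
with $P_{il}$ small and of degree at most $k+tl$. The vectors $(P_{il}(y))_i$ therefore span the hyperplane orthogonal to $g=(g_i(y))_i$, and the nonzero ones have height at most $k\,h(y)+O(e+h(y))$. Some $s-2$ of them form a basis together with $A$. The maximal minors of this basis, with alternating signs, are proportional to $g$, so
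\[
 h(g)\le h(A)+(s-2)k\,h(y)+O(e+h(y)).
\]
Finally, the zeros and poles of $g_1/g_2$ lie in the fixed set $\{-c_1,\dots,-c_t,\infty\}$, and at any place $y$ is close to at most one of these points. Summing local heights gives $h(g_1(y)/g_2(y))=\deg(g_1/g_2)h(y)+O(e)$. Hence $h(g)\ge(1-\delta)e\,h(y)-O(e)$, and \eqref{E:thue} follows from \eqref{E:k}.
\end{proof}

\subsection{Lifting integral points to $K(Y)$}

Keep $c_1,\dots,c_t$, and fix forms $\lambda_1,\dots,\lambda_m$ in general position on $K^{D+1}$, where $D\ge1$. Let $\Sigma$ be a finite set of places containing the archimedean ones. Assume that the ring $\OO_\Sigma$ of $\Sigma$-integers is principal and contains the $c_\nu$ and the coefficients of the $\lambda_j$. Assume also that the differences of the $c_\nu$ and the determinants of any $D+1$ of the $\lambda_j$ are units in it. Every sufficiently large $\Sigma$ will do.

Call $y\in\OO_\Sigma$ \emph{admissible} if each $y+c_\nu$ generates a prime ideal of $\OO_\Sigma$ and satisfies $\|y+c_\nu\|_v\ge1$ for all $v\in\Sigma$. Call a subset of $K$ \emph{negligible} if it has at most $T^{O(1)}$ elements of height at most $T$, for $T\ge2$. For example, $\OO_\Sigma^*$ is negligible.

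\begin{proposition}\label{P:lift}
Suppose that $m\ge rD+16(D+2)^5$, where $r\ge0$. There are a negligible set and finitely many vectors $\Xi\in K[Y]^{D+1}$ with the following property. Let $y$ be admissible and outside the negligible set. Let $\xi\in K^{D+1}$ be such that all $\lambda_j(\xi)$ are units outside $\Sigma$, the primes $(y+c_\nu)$, and a set of at most $r$ further primes. Then $\xi$ is a scalar multiple of one of the $\Xi(y)$.
\end{proposition}

\begin{proof}
Put $s=D+2$, $m_0=16s^5$ and $\delta=1/(4s^2)$. Any $D+1$ of the $\lambda_j(\xi)$ generate the same fractional ideal of $\OO_\Sigma$ as the coordinates of $\xi$. Dividing by a generator preserves the hypothesis, so assume that this ideal is trivial. Then each prime outside $\Sigma$ divides at most $D$ of the $\lambda_j(\xi)$. After discarding at most $rD$ indices, we find a set $J_0$ of $m_0$ indices with
\[
 \lambda_j(\xi)=u_jg_j(y)\qquad(j\in J_0),
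\]
where $u_j\in\OO_\Sigma^*$, the $g_j$ are monomials, and each $Y+c_\nu$ divides at most $D$ of them. Scale $\xi$ so that the first $u_j$ is $1$. Admissibility gives $\log\|y+c_\nu\|_v=\log^+\|y\|_v+O(1)$ for $v\in\Sigma$. With $e_j=\deg g_j$, it follows that
\begin{equation}\label{E:first}
 -O(1)\le\mu_j(\xi)=h(\xi)-e_j\bigl(h(y)+O(1)\bigr).
\end{equation}

We claim that $h(\xi)=O(h(y))$ once $h(y)$ is large. Otherwise there is a sequence of pairs $(y,\xi)$ along which both $h(y)$ and $E=h(\xi)/h(y)$ tend to infinity. Let $e$ be the largest of $\lceil E\rceil$ and the $e_j$. By \eqref{E:first} and Lemma~\ref{L:subspace},
\[
 e=(1+o(1))E,\qquad\sum_{j\in J_0}(e-e_j)\le(s^2+o(1))e.
\]
For an $s$-element set $J\subseteq J_0$ and $j\in J$, form $g_j^J$ by removing from $g_j$ all powers of the linear factors that divide another $g_{j'}$ with $j'\in J$. Let $e_{jj'}$ count, with multiplicity, the roots of $g_j$ that are roots of $g_{j'}$. Then $\sum_{j'\ne j}e_{jj'}\le De$. Averaging over $J$, we find one for which
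\[
 \sum_{j\in J}(e-\deg g_j^J)
 \le\Bigl(\frac{s^3}{m_0}+\frac{s(s-1)D}{m_0-1}+o(1)\Bigr)e
 \le\Bigl(\frac\delta2+o(1)\Bigr)e.
\]
There is a fixed relation $\sum_{j\in J}\alpha_j\lambda_j=0$ with $\alpha_j\in\OO_\Sigma^*$. The numbers $A_j=\alpha_j\lambda_j(\xi)/g_j^J(y)$ are nonzero, lie in $\OO_\Sigma$, and satisfy $\sum A_jg_j^J(y)=0$. Moreover
\[
 h(A)\le\sum_{v\in\Sigma}\Bigl(\log\|\xi\|_v-\min_{j\in J}(\deg g_j^J)\log^+\|y\|_v\Bigr)+O(e)
 \le\Bigl(\frac\delta2+o(1)\Bigr)e\,h(y).
\]
The $g_j^J$ are pairwise coprime, so this contradicts Lemma~\ref{L:thue}. The claim follows.

Exclude the finitely many $y$ of small height. By the claim and \eqref{E:first}, the $e_j$ are bounded and $h(u_j)=O(h(y))$. So only $T^{O(1)}$ tuples $(J_0,(g_j),(u_j))$ arise from elements $y$ of height at most $T$. For each tuple, define $\Xi\in K[Y]^{D+1}$ by the equations $\lambda_j(\Xi)=u_jg_j$ for the first $D+1$ indices of $J_0$. Then $\xi=\Xi(y)$. If $\lambda_j(\Xi)\ne u_jg_j$ for some other $j\in J_0$, then $y$ is a root of their difference, which has bounded degree. These $y$ form a negligible set.

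It remains to see that only finitely many tuples satisfy all the identities. Fix $y_0\in K$ different from the $-c_\nu$. For such a tuple, the numbers $\lambda_j(\Xi(y_0))=u_jg_j(y_0)$ are units outside a fixed finite set $\Sigma'\supseteq\Sigma$. Relative to $\Sigma'$ we then have $\mu_j(\Xi(y_0))=h(\Xi(y_0))$ for all $j\in J_0$. Since $m_0>s^2$, Lemma~\ref{L:subspace} bounds this height. Hence the ratios of the $u_j$ lie in a finite set, and so do the $u_j$.
\end{proof}

\subsection{Many prime values and few other prime factors}

Let $\cA_0(X)$ be the set of totally positive elements of $\OO_K$ whose conjugates all have absolute value at most $X$, and let $\cA(X)=\cA_0(2X)-\cA_0(X)$. Let $\Pi(X)$ count the prime elements of $\cA(X)$, and let $\Pi(X;\mm,\alpha)$ count those congruent to $\alpha$ modulo $\mm$. We use two facts recorded in \cite[\S2, especially Theorem~2.7]{CHLPT}. Mitsui's theorem gives $\Pi(X)\asymp X^d/\log X$. Hinz's theorem gives $\vartheta\in(0,1/2)$, depending only on $K$, such that for every $B$,
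\begin{equation}\label{E:BV}
 \sum_{\norm\mm\le X^\vartheta}\max_{(\alpha,\mm)=1}
 \Bigl|\Pi(X;\mm,\alpha)-\frac{\Pi(X)}{\varphi(\mm)}\Bigr|\ll_B\frac{X^d}{(\log X)^B}.
\end{equation}
The point of the next proposition is that $r$ does not depend on $m$.

\begin{proposition}\label{P:sieve}
Let $\ell\ge2$. There are integers $r,C_1\ge2$, depending only on $K$ and $\ell$, with the following property. Let $m\ge1$, $M=C_1^m$ and $1\le k\le3$. Let $P_1,\dots,P_{M+k}\in\OO_K[Y]$ be distinct monic irreducible polynomials, the first $M$ linear and the others of degree $\ell$. Suppose that no prime divides all values of their product on $\OO_K$. Then for fixed $Z$ and $X\to\infty$, there are $X^{d-o(1)}$ elements $y\in\cA(X)$ such that
\begin{enumerate}
\item at least $m$ of $P_1(y),\dots,P_M(y)$ are prime elements,
\item $P_{M+1}(y)\cdots P_{M+k}(y)$ has at most $r$ distinct prime ideal factors, and
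\item no $P_i(y)$ has a prime factor of norm at most $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The weights.} Put $R=X^{\vartheta/10}$. Let $\ww$ be the product of the primes of norm at most $\log\log\log X$. Restrict $y\in\cA(X)$ to a class modulo $\ww$ on which all $P_i(y)$ are prime to $\ww$. For large $X$ this gives (3), and makes the $P_i(y)$ pairwise coprime. Let $\rho_i(\pp)$ be the number of roots of $P_i$ modulo $\pp$.

For large $C_1$, \cite[Proposition~4.3]{May} and approximation in $L^2$ give a nonzero smooth $f$, supported in $\{t_i\ge0,\ t_1+\dots+t_M\le1\}$, with
\[
 \sum_{j=1}^MJ_j\ge\tfrac12I\log M,\qquad\text{where }
 I=\int f^2,\quad J_j=\int\Bigl(\int f\,dt_j\Bigr)^2.
\]
On the nonnegative orthant put $F(t)=\int_{u\ge t}f(u)\,du$; this is supported in the same simplex. Fix, independently of $m$, a smooth $G$ on $[0,\infty)$ supported in $[0,1]$ with $G(0)=1$, and put $\gamma=\int_0^\infty G'^2$. Let $\Psi=F(t_1,\dots,t_M)\prod_{i>M}G(t_i)$. For a tuple $\dd=(\dd_i)$ of ideals, and with $\mu$ the M\"obius function, put
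\[
 \Psi_\dd=\Psi\Bigl(\Bigl(\frac{\log\norm\dd_i}{\log R}\Bigr)_i\Bigr)\prod_i\mu(\dd_i),
 \qquad
 \nu(y)=\Bigl(\sum_{\dd_i\mid P_i(y)\text{ for all }i}\Psi_\dd\Bigr)^2.
\]
The divisor bound gives $\nu(y)\le X^{o(1)}$.

\emph{The basic asymptotic.} Let $\kappa_i$ be the residue at $1$ of the zeta function of $K[Y]/(P_i)$ with the Euler factors above $\ww$ removed. If $g_i$ is multiplicative and $g_i(\pp)=\rho_i(\pp)/\norm\pp+O(\norm\pp^{-2})$, then
\begin{equation}\label{E:selberg}
 \sum_{\dd,\dd'}\Psi_\dd\Psi_{\dd'}\prod_ig_i([\dd_i,\dd_i'])
 =\Bigl(\int(\partial\Psi)^2+o(1)\Bigr)\prod_i(\kappa_i\log R)^{-1}.
\end{equation}
Here the least common multiples $[\dd_i,\dd_i']$ are required to be prime to each other and to $\ww$, and $\partial$ differentiates once in each variable. This is the calculation of \cite[Lemma~4.1]{Poly}, which we recall. Extend $\Psi$ smoothly with compact support, and write $\Psi(t)=\int\psi(x)\exp(-\sum t_iz_i)\,dx$, where $z_i=1+\sqrt{-1}\,x_i$ and $\psi$ decreases rapidly. With $s_i=z_i/\log R$, the left side of \eqref{E:selberg} is the integral against $\psi(x)\psi(x')$ of
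\[
 \prod_{\pp\nmid\ww}\Bigl(1-\sum_ig_i(\pp)\bigl(\norm\pp^{-s_i}+\norm\pp^{-s_i'}-\norm\pp^{-s_i-s_i'}\bigr)\Bigr).
\]
This product is at most $(\log R)^{O(1)}$ in absolute value, so we may restrict to $|x_i|,|x_i'|\le\sqrt{\log R}$. There, comparison with the zeta functions shows that it equals $(1+o(1))\prod_is_is_i'/(\kappa_i(s_i+s_i'))$. The identity $1/(z_i+z_i')=\int_0^\infty e^{-t(z_i+z_i')}dt$ now gives \eqref{E:selberg}. The same proof applies to any subset of the indices. It is uniform over functions $\Psi$ with a common compact support and uniformly bounded derivatives of each order. Omitting one more prime changes the product by a factor $1+o(1)$.

\emph{Three sums.} Let $\pi(y)$ be the number of prime values in (1), and let $\omega(y)$ be the number of prime factors in (2). We evaluate $\sum\nu$ and $\sum\pi\nu$, and bound $\sum\omega\pi\nu$, by expanding the square. The moduli $\mm$ that occur are squarefree of norm at most $R^9\norm\ww$. Each occurs, counting residue classes, at most $C^u$ times, where $u$ is its number of prime factors and $C=C(M,\ell)$. Counting lattice points and shifting $\cA(X)$ cost $O(X^{d-1})$ per class. Errors in counting primes are handled by \eqref{E:BV} and the Cauchy--Schwarz inequality. So the total error is $O(X^d(\log X)^{-B})$ for every $B$.

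Put $\Lambda=(\#\cA(X)/\norm\ww)\prod_i(\kappa_i\log R)^{-1}$. Taking $g_i(\pp)=\rho_i(\pp)/\norm\pp$ in \eqref{E:selberg} gives
\[
 \sum\nu=(\gamma^kI+o(1))\Lambda.
\]
If $j\le M$ and $P_j(y)$ is prime, only $\dd_j=(1)$ contributes to $\nu(y)$; we may ignore the $O(R(\log X)^d)$ values of $y$ for which this prime has norm at most $R$. Setting $t_j=0$ and $g_i(\pp)=\rho_i(\pp)/(\norm\pp-1)$, and summing over $j$, gives
\[
 \sum\pi\nu=c(X)\Bigl(\gamma^k\sum_jJ_j+o(1)\Bigr)\Lambda,\qquad
 c(X)=\frac{\Pi(X)\log R}{\#\cA(X)}\operatorname*{Res}_{s=1}\zeta_K(s)\asymp_K1.
\]
Hence $\sum\pi\nu\ge2m\sum\nu$ if $C_1$ is large enough.

Now insert the condition $\pp\mid P_i(y)$, where $i>M$, $\pp\nmid\ww$ and $\norm\pp=R^\tau\le R$. Pairing $\dd_i$ with $\pp\dd_i$ makes all the ideals prime to $\pp$ and replaces $G(t_i)$ by $\tau G_\tau(t_i)$, where $G_\tau(t)=(G(t)-G(t+\tau))/\tau$. Each derivative of $G_\tau$ is bounded uniformly in $\tau$. By \eqref{E:selberg}, for large $X$ the main term is at most a constant depending only on $G$ times
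\[
 \frac{\rho_i(\pp)}{\norm\pp-1}\Bigl(\frac{\log\norm\pp}{\log R}\Bigr)^2\sum\pi\nu.
\]
By Mertens' theorem, the sum of this over $i$ and $\pp$ is $O_{K,\ell}(\sum\pi\nu)$. The product in (2) has at most $30\ell d/\vartheta+1$ prime factors of norm greater than $R$. Thus $\sum\omega\pi\nu\le\frac r2\sum\pi\nu$ for some $r=r(K,\ell)$.

\emph{Conclusion.} It follows that $\sum_{\omega\le r}\pi\nu\ge\frac12\sum\pi\nu\ge m\sum\nu$. The terms with $\pi<m$ contribute at most $(m-1)\sum\nu$. So the elements satisfying (1) and (2) have total weight at least $M^{-1}\sum\nu=X^{d-o(1)}$, while each has weight at most $X^{o(1)}$.
\end{proof}

\subsection{Notation and assumptions}

\begin{lemma}\label{L:theta}
Let $L/K$ be cyclic of prime degree $\ell\ge11$. There is $\theta\in(\ell+1)!\,\OO_L$ such that, for every $\sigma\ne1$ in $\Gal(L/K)$, the eight elements $\theta^i(\sigma\theta)^j$ with $0\le i\le3$ and $0\le j\le1$ are linearly independent over $K$.
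\end{lemma}

\begin{proof}
For each $\sigma$, independence is a Zariski open condition on the $K$-vector space $L$, invariant under scaling. It suffices to satisfy it over $\overline K$. Identify $L\otimes_K\overline K$ with $\overline K^\ell$ so that $\sigma$ is the cyclic shift. Take a vector whose first nine coordinates are $x_u=2^{4^u}$, $0\le u\le8$. The first eight coordinates of the eight products form the Vandermonde matrix $(x_u^{i+4j})$.
\end{proof}

We fix the following data for the rest of this section. We may assume that $\cS_0\ne\emptyset$.
\begin{itemize}
\item $\ell>\max(10,d,1/\varepsilon)$ is prime, and $L$ is the compositum of $K$ with a cyclic extension of $\Q$ of degree $\ell$.
\item $\theta$ is as in Lemma~\ref{L:theta}, and $H$ is its minimal polynomial over $K$.
\item $\cV$ is the set of primes modulo which $H$ is irreducible. It is recursive, and has density $1-1/\ell$ by the Chebotarev Density Theorem.
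\item $\qq\in\cV-\cS_0$, and $q\in\OO_K$ satisfies $\ord_\qq q=1$.
\item $r,C_1$ are as in Proposition~\ref{P:sieve}, $m_n=r(n+1)+16(n+3)^5$, and $M_n=C_1^{m_n}$.
\item $B_1,B_2,\dots$ are nonzero elements of $\OO_K$, to be chosen one at a time in \S\ref{S:construction}. With $\beta_n=\ord_\qq B_n$, they will satisfy
\begin{equation}\label{E:B}
 (M_n+3\ell)!\mid B_n,\qquad\beta_n>\beta_{n'}+M_{n'}\quad(n'<n).
\end{equation}
\item For $a\in K^n$, put $N(a)=\prod_{i=1}^nH(a_i)$, which is nonzero, and
\begin{gather*}
 b_0(a)=0,\qquad b_1(a)=B_nN(a),\qquad b_2(a)=B_n\Bigl(1+q\sum_{i=1}^na_iN(a)^{i-1}\Bigr),\\
 c_j(a)=B_nq^j\bigl(1+a_1q^j+a_2q^{2j}+\dots+a_nq^{nj}\bigr)\qquad(1\le j\le M_n).
\end{gather*}
\item For $I\subseteq\{1,\dots,M_n\}$ with $\#I=m_n$, put
\[
 F_{n,I}(a,y)=\prod_{k=0}^2H(y+b_k(a))\prod_{j\in I}(y+c_j(a)).
\]
\item An \emph{$\cS$-solution of level $n$} is a tuple $(n,I,a,y)$ with $a\in\OO_{K,\cS}^n$, $y\in\OO_{K,\cS}$ and $F_{n,I}(a,y)\in\OO_{K,\cS}^*$. Each displayed factor is then a unit.
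\item $U(\cS)=\{t\in\OO_{K,\cS}:H(t)\in\OO_{K,\cS}^*\}$.
\end{itemize}

By the Vandermonde determinant, the $y+c_j(a)$ are linear forms in general position in $(y,1,a_1,\dots,a_n)$. If $a$ is integral at $\qq$, then
\begin{equation}\label{E:orders}
 \ord_\qq b_1(a)=\ord_\qq b_2(a)=\beta_n,\qquad\ord_\qq c_j(a)=\beta_n+j.
\end{equation}

\subsection{Counting solutions}

We need two facts about the equation $\alpha_1u_1+\alpha_2u_2=1$, where $\alpha_i\in L^*$ and the $u_i$ are units outside a set of $s$ places of $L$ containing the archimedean ones. It has at most $3\cdot7^{[L:\Q]+2s}$ solutions \cite{Ev}, and its solutions can be listed effectively \cite[Chapter~4]{EG}.

\begin{lemma}\label{L:few}
There is an integer $C_0$, depending only on $L$, such that if $\#(\cS-\cV)\le s$, then there are at most $2^{M_n}C_0^{(s+1)(n+3)}$ $\cS$-solutions of level $n$. If $\cS$ is finite, then these solutions and the finite set $U(\cS)$ can be computed.
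\end{lemma}

\begin{proof}
Let $R=\OO_{K,\cS}$. For $N,\rho\in R$ with $N\ne0$, let $U_{N,\rho}$ be the set of $t\in R$ with $H(t)\mid N$ and $t\equiv\rho\pmod{NR}$. Take three distinct roots $\theta_1,\theta_2,\theta_3$ of $H$. The ratios $u_i=(t-\theta_i)/(t-\theta_3)$, for $i=1,2$, determine $t$ and satisfy a fixed relation $\alpha_1u_1+\alpha_2u_2=1$ with $\alpha_i\ne0$. They are units at the primes above $\cV$, whether or not $t$ has a pole there. At a prime $\mathfrak P$ not above $\cS$,
\[
 \ord_{\mathfrak P}(t-\theta_i)=\min\bigl(\ord_{\mathfrak P}(\rho-\theta_i),\ord_{\mathfrak P}N\bigr)
\]
is the same for all $t\in U_{N,\rho}$. Dividing each $u_i$ by its value at one such $t$ gives a unit equation involving only the primes above $\cS-\cV$. Hence $\#U_{N,\rho}\le C_0^{s+1}$.

In a solution, the three numbers $y+b_k(a)$ lie in $U(\cS)=U_{1,0}$. They determine $y$, $N=N(a)$ and $\sum a_iN^{i-1}$. These and $a_1,\dots,a_{i-1}$ determine $a_i$ modulo $N$, and $H(a_i)\mid N$. So there are at most $C_0^{s+1}$ choices for each successive $a_i$, which proves the bound.

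If $\cS$ is finite and $H(t)\mid N$, the $u_i$ are units outside the primes above $\cS$ and those dividing $N$. So all such $t$ can be listed. Apply this first with $N=1$ and then with each possible value of $N(a)$.
\end{proof}

\subsection{Adding exactly one solution}

\begin{proposition}\label{P:add}
Suppose that $B_1,\dots,B_i$ are fixed. Let $\cS$ be finite with $\qq\notin\cS$, let $n\le i$, let $a\in\OO_{K,\cS}^n$, and let $Z\ge\norm\qq$. There are $I$, $y$, and a set $\cS_\new$ of at most $r+m_n$ primes, all of norm greater than $Z$, such that
\begin{enumerate}
\item $(n,I,a,y)$ is a solution for the union of $\cS_\new$ and the set of poles of $a$, and
\item every other $(\cS\cup\cS_\new)$-solution of level at most $i$ is an $\cS$-solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $b_k=b_k(a)$ and $c_j=c_j(a)$. The $c_j$ are distinct by \eqref{E:orders}. For each $I$, each $n'\le i$ and each index set $I'$ of level $n'$, we will apply Proposition~\ref{P:lift} with $D=n'+1$, the numbers $(c_j)_{j\in I}$, and the linear forms indexed by $I'$. Fix one $\Sigma\supseteq\cS$ suitable for all these cases. The finitely many vectors $\Xi$ and the negligible sets below do not depend on $Z$. We are therefore free to enlarge $Z$, and we take it larger than the norms of the primes in $\Sigma$.

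\emph{Choice of $y$.} Choose $0\ne\Delta\in\OO_K$ whose prime factors are exactly the poles of $a$, such that each of these primes divides all $\Delta b_k$ and $\Delta c_j$. Consider the polynomials $Y+\Delta c_j$, together with the distinct ones among the $\Delta^\ell H(Y/\Delta+b_k)$. We check that their product has no fixed prime divisor $\pp$. If $\pp\mid\Delta$, it reduces to a power of $Y$. If $\norm\pp>M_n+3\ell$, its degree is less than $\norm\pp$. Otherwise $\pp\mid B_n$, so it has the same roots modulo $\pp$ as $YH(Y/\Delta)$. There are at most $\ell+1$ of these, and if $\norm\pp\le\ell+1$ the only one is $0$, by the choice of $\theta$.

Apply Proposition~\ref{P:sieve} with $m=m_n$, and divide the resulting elements by $\Delta$. We get $X^{d-o(1)}$ elements $y$ of height $O(\log X)$. For each, let $I$ index $m_n$ of the prime values, and let $\cS_\new$ consist of these primes and the prime factors of the nonlinear values. Then (1) holds. The inequalities $\|y+c_j\|_v\ge1$ hold at the finite places of $\Sigma$, and fail at an archimedean place for only $O(X^{d-1})$ of the $y$. A negligible set contains only $(\log X)^{O(1)}$ of them. So we can take $y$ admissible and outside any given negligible set.

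\emph{Reduction to $K(Y)$.} Let $(n',I',a',y')$ be an $(\cS\cup\cS_\new)$-solution with $n'\le i$. By Proposition~\ref{P:lift}, $y'=\phi(y)$ and $a'=\psi(y)$, where $(\phi,\psi)$ belongs to a fixed finite subset of $K(Y)^{n'+1}$. Put $F(Y)=F_{n,I}(a,Y)$ and $\Lambda=K[Y,1/F]$.

Suppose that one of the functions $\phi$, $\psi_1,\dots,\psi_{n'}$, $1/F_{n',I'}(\psi,\phi)$ is not in $\Lambda$, and call it $\chi$. Its denominator has an irreducible factor $g$ that is prime to its numerator and to $F$. Outside a fixed finite set, a prime dividing $g(y)$ would be a pole of $\chi(y)$ and would not divide $F(y)$. This is impossible, because the poles of $\chi(y)$ lie in $\cS\cup\cS_\new$. So $g(y)$ is a unit outside a fixed finite set, which confines $y$ to a negligible set. We exclude these $y$. Then $\phi$ and the $\psi_j$ lie in $\Lambda$, and each factor of $F_{n',I'}(\psi,\phi)$ is a unit of $\Lambda$.

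\emph{Solutions over $\Lambda$.} We claim that if $\chi\in K(Y)$ is nonconstant and every zero of $H(\chi)$ is a zero of $F$, then $\chi=Y+b_k$ for some $k$. By the Riemann--Hurwitz formula, $H(\chi)$ has at least $(\ell-2)\deg\chi+2$ distinct zeros. None lies in $\PP^1(K)$, so they are among the at most $3\ell$ zeros of the $H(Y+b_k)$. Hence $\deg\chi\le3$. After conjugating, we have $\chi(\theta-b_k)=\sigma\theta$ for some $k$ and $\sigma$. Lemma~\ref{L:theta} forces $\sigma=1$. The numerator of $\chi(Y-b_k)-Y$ then vanishes at $\theta$ and has degree at most $4$, so it is zero. This proves the claim.

By the claim, $\phi$ and $\phi+B_{n'}N(\psi)$ are polynomials of degree at most $1$. So is the nonzero function $N(\psi)=\prod H(\psi_j)$. A zero of $H(\psi_j)$ that is not a zero of $F$ would be a zero of $N(\psi)$ outside $\PP^1(K)$, and there is none. The claim now shows that each $\psi_j$ is a polynomial, and comparing degrees shows that it is constant. Thus $\psi=a'$.

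If $\phi$ is constant too, then $(n',I',a',y')$ lies in a finite set independent of $Z$. For large $Z$, no prime of $\cS_\new$ is a pole of $(a',y')$ or a zero of $F_{n',I'}(a',y')$. So the tuple is an $\cS$-solution.

Otherwise $\phi=Y+b_k$. For $j\in I'$, the polynomial $Y+b_k+c_j(a')$ is a unit of $\Lambda$, so
\[
 b_k+c_j(a')=c_{\pi(j)}(a)\quad\text{for some }\pi(j)\in I.
\]
Both $a$ and $a'$ are integral at $\qq$. Subtracting two of these equations and using \eqref{E:orders}, we see that the intervals $(\beta_n,\beta_n+M_n]$ and $(\beta_{n'},\beta_{n'}+M_{n'}]$ meet. By \eqref{E:B}, $n'=n$. Now $\ord_\qq b_k>\beta_n$, so $k=0$ and $y'=y$. Comparing orders once more gives $\pi(j)=j$, so $I'=I$. Finally, the $m_n\ge n$ equations $c_j(a')=c_j(a)$ give $a'=a$.
\end{proof}

\subsection{Construction of $\cT_1$ and $\cT_2$}\label{S:construction}

Fix effective numberings of the listable subsets of each $K^n$. Let $A_{n+1}$ be the set of $(e,a)\in\Z_{\ge0}\times K^n$ such that $a$ lies in the $e$th listable subset of $K^n$. Fix a computable enumeration of the pairs $(n,a)$ with $n\ge2$ and $a\in A_n$. Put
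\[
 s_i=\#\cS_0+\sum_{j\le i}(r+m_j),\qquad k_i=\sum_{n\le i}2^{M_n}C_0^{(s_i+1)(n+3)},
\]
and $Z_i=\norm\qq+(s_{i+1}+k_1+\dots+k_{i+1})^2$. These numbers do not depend on the $B_n$.

We build disjoint finite sets $\cS$ and $\cT$ of primes, and a list of \emph{accepted} solutions. We start from $\cS=\cS_0$, $\cT=\{\qq\}$ and the empty list, and maintain the following condition.
\begin{itemize}
\item[$(*)$] At each level $n$ for which $B_n$ has been chosen, the $\cS$-solutions are exactly the accepted ones.
\end{itemize}
Stage $i\ge1$ has three steps.
\begin{enumerate}
\item Choose $B_i$ satisfying \eqref{E:B}, with $\beta_i>\ord_\qq(t-t')$ for all distinct $t,t'\in U(\cS)$. There is no $\cS$-solution of level $i$, since $y$ and $y+b_1(a)$ would be elements of $U(\cS)$ whose difference has order $\beta_i$.
\item Run through the primes $\pp\notin\cS\cup\cT$ of norm at most $Z_i$. If $\pp\notin\cV$, put it in $\cT$. If $\pp\in\cV$, put it in $\cS$ provided that $(*)$ remains true; otherwise put it in $\cT$ and call it \emph{rejected}.
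\item Among the first $i$ pairs of the enumeration, look for the first $(n,a)$ with $n\le i$ and $a\in\OO_{K,\cS}^n$ for which no solution has been accepted. If there is one, find $I,y,\cS_\new$ as in Proposition~\ref{P:add} with $Z=Z_i$. Add $\cS_\new$ to $\cS$ and accept $(n,I,a,y)$.
\end{enumerate}
All steps are effective by Lemma~\ref{L:few}. In particular, although the proof of Proposition~\ref{P:add} is ineffective, its conclusion can be tested, so a search finds the data in step (3).

Let $\cT_1$ be the union of $\cS_0$ and all the sets $\cS_\new$, and let $\cT_2$ be the union of all the sets $\cT$. The union of all the sets $\cS$ is $\cP_K-\cT_2$, and it contains $\cT_1$.

\begin{lemma}\label{L:density}
The sets $\cT_1$ and $\cT_2$ are recursive. The first has $O(\sqrt X)$ elements of norm at most $X$, and the second has density $1/\ell$. Every prime outside $\cV$ lies in one of them.
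\end{lemma}

\begin{proof}
Membership of the primes of norm at most $Z_i$ is settled by stage $i$. This gives the first assertion, and the last is clear from step (2).

Each prime $\pp$ rejected at stage $i$ comes with an unaccepted $(\cS\cup\{\pp\})$-solution. By $(*)$, this is not a solution for any set omitting $\pp$. So different rejected primes come with different solutions. All these are solutions for the union of $\cV$ with a fixed set of at most $s_i$ primes. By Lemma~\ref{L:few}, at most $k_i$ primes are rejected at stage $i$.

If $Z_i\le X<Z_{i+1}$, the number of primes of norm at most $X$ that are rejected or lie in $\cT_1$ is therefore at most $s_{i+1}+k_1+\dots+k_{i+1}\le\sqrt X$. Apart from these primes and $\qq$, the set $\cT_2$ agrees with $\cP_K-\cV$.
\end{proof}

\subsection{Two unknowns suffice, and one does not}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\cT_1\subseteq\cS\subseteq\cP_K-\cT_2$ and $R=\OO_{K,\cS}$.

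(1) If $A$ is the $e$th listable subset of $K^n$, put
\[
 f(t,y,z)=\prod_I\bigl(z\,F_{n+1,I}((e,t),y)-1\bigr),
\]
where $I$ runs over the index sets of level $n+1$. Let $a\in R^n$. A zero $(y,z)\in R^2$ of $f(a,y,z)$ gives an $\cS$-solution $(n+1,I,(e,a),y)$, which determines $z$. This solution involves only finitely many primes, none of them in $\cT_2$, so it is accepted by $(*)$. Hence $a\in A$. The zero is unique, because at most one solution is accepted for each pair.

Conversely, let $a\in A\cap R^n$. The poles of $a$ are inverted at some finite stage, and only finitely many pairs precede $(n+1,(e,a))$ in the enumeration. So this pair receives an accepted solution. By Proposition~\ref{P:add}(1) it is an $\cS$-solution, and it gives a zero of $f(a,y,z)$.

(2) Suppose that $f(t,y)$ defines $\Z$ in $R$. Since $R\ne\Z$, we have $f\ne0$. Consider the irreducible factors of $f$ over $K$. Those not involving $y$ account for finitely many integers $t$. Those of degree at least $2$ in $y$ account for a set of integers of density $0$: a thin subset of $K$ meets $\Q$ in a thin set, and a thin subset of $\Q$ meets $\Z$ in a set of density $0$ \cite[\S\S3.2, 3.4]{Se}. Each remaining factor gives an equation $y=\chi(t)$ with $\chi\in K(t)$.

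Suppose that $\chi$ has a finite pole $\alpha$. Let $p$ be a large rational prime that splits completely in $L(\alpha)$ and lies below no prime of $\cT_1$. The primes of $K$ above $p$ lie in $\cT_2$, and modulo each of them the denominator of $\chi$ has a root in $\Z/p\Z$. So $\chi(t)\notin R$ for all integers $t$ in some class modulo $p$. The sum of $1/p$ over these $p$ diverges, by the Chebotarev Density Theorem and Lemma~\ref{L:density}. Thus the integers $t$ with $\chi(t)\in R$ have density $0$.

Consequently some $\chi$ is a polynomial with $\chi(t_0)\in R$ for some $t_0\in\Z$. If the positive integer $c$ clears the denominators of $\chi$, then $\chi(t_0+cR)\subseteq R$. Hence $t_0+cR\subseteq\Z$, which is impossible since $R\ne\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Take $\cS=\cP_K-\cT_2$. Diophantine sets over $R$ are listable, which gives (1). For (2), compute nonzero $a_k\in R$ with $\|a_k\|_v>k$ at the archimedean places and the first $k$ primes of $\cS$, and $\|a_k\|_v<1/k$ at the first $k$ primes outside $\cS$. Such elements are obtained by multiplying generators of principal powers of these primes by a large integer prime to them. The sequence tends to $\infty$ or to $0$ at every place, so the listable set $\{a_k\}$ has the stated properties. For (3), apply the theorem to $A=\Z$. The first coordinate maps the $R$-points of $f=0$ bijectively onto $\Z$, and the operations are given by equations in that coordinate. For (4), apply it to a listable nonrecursive subset of $\Z$.
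\end{proof}

\section{Using Elliptic Curves}

In this section we prove Theorem~\ref{T:one}. The notation of the previous section is no longer in force.

\subsection{Notation}

\begin{itemize}
\item $E$ is an elliptic curve of rank $1$ over $K$, which exists by \cite{KP,Zy}. We fix a short Weierstrass equation over $\OO_K$, and $E'$ is the affine curve that it defines.
\item $Q$ generates $E(K)$ modulo torsion, $\varrho$ is a large even multiple of the order of the torsion subgroup, and $P=\varrho Q$. Thus $\varrho E(K)=\Z P$.
\item $\cS_\bad$ is the finite set consisting of the ramified primes of $K$, the primes dividing the discriminant of the equation, and the poles of the coordinates of $P$.
\item For $\pp\notin\cS_\bad$, the order of $P$ modulo $\pp$ is $o(\pp)>1$. Thus $nP$ is integral at $\pp$ if and only if $o(\pp)\nmid n$.
\item For $n>1$, $\pp_n$ is a prime of largest norm with $o(\pp_n)=n$, chosen computably. It exists when $\varrho$ is large, because every sufficiently large integer is the order of $Q$ modulo some prime \cite{CH}.
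\end{itemize}

We use the following results of \cite[\S3]{PS}.
\begin{enumerate}
\item[(E1)] The denominator of $x(nP)$ has $O(n^2)$ prime factors. Hence $\#\{\pp:o(\pp)\le t\}=O(t^3)$.
\item[(E2)] The set of $\pp_\ell$, for $\ell$ prime, has density $0$.
\item[(E3)] Given a computable sequence of reduced residue classes, there is a computable sequence of primes $\ell_i$, one in each class, with the following property. The set $\cT_1=\cS_\bad\cup\{\pp:o(\pp)=\ell_i\text{ for some }i\}$ is recursive of density $0$. There is a recursive $\cT_2$ of density $0$, disjoint from it, such that whenever $\cT_1\subseteq\cS\subseteq\cP_K-\cT_2$, the $\cS$-integral multiples of $P$ are $\pm P$ and the $\pm\ell_iP$.
\end{enumerate}
For (E3) see \cite[\S\S3.6, 3.7, 3.9]{PS}. Conditions (1)--(4) of that construction exclude a set of primes of density $0$ at each step, so any reduced residue class may be prescribed.

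\begin{lemma}
There is a nonzero nonunit $\varpi\in\OO_K$, prime to $\cS_\bad$, such that the kernel of reduction modulo $\varpi$ on $E(K)$ is contained in $\Z P$.
\end{lemma}

\begin{proof}
The kernel of reduction modulo one large prime is torsion-free, hence generated by a point $P_1$. For each prime $p\mid\varrho$, Siegel's theorem shows that infinitely many primes occur in the denominators of the points $p^jP_1$. So modulo some prime outside $\cS_\bad$, the order of $P_1$ is a power of $p$ exceeding $\varrho$. Let $\varpi$ generate a power of the product of all the primes chosen. The kernel is then contained in $\Z\varrho P_1\subseteq\Z P$.
\end{proof}

Fix $\varpi$, and let $N_k$ be the order of $P$ modulo $\varpi^k$.

\subsection{Construction of the $n_i$}

Fix a multiple $\nu>5^8$ of $N_1$. Given integers $0=n_0<n_1<\cdots$, put
\[
 s(i,j,l)=1+5n_i+5^2n_j+5^3n_l,\qquad t(i,j,l)=1+5^4n_i+5^5n_j+5^6n_l.
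\]
For $k\ge1$, the \emph{numbers of stage $k$} are $1+n_k$, $1+2n_k$, and the $s(i,j,l)$ and $t(i,j,l)$ with $\max(i,j,l)=k$.

\begin{lemma}\label{L:sequence}
There is a computable sequence $(n_i)$ of multiples of $\nu$ such that:
\begin{enumerate}
\item The numbers of all stages form a pairwise coprime family, and those of stage $k$ have no prime factor at most $\max(k,\nu)$.
\item If $u\in\Z$ and each of $u$ and $2u-1$ divides one of these numbers, then $u=1+n_i$ for some $i\ge0$.
\item The sum of $p^{-9/10}$ over the rational primes dividing one of these numbers converges. So does the sum of $\norm\pp^{-9/10}$ over the $\pp$ for which $o(\pp)$ divides one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $n_k>5^8n_{k-1}$ and integers $w_k$ inductively, starting from $w_0=\nu$, so that the numbers of stage $k$ have no prime factor at most $w_k$. Put $W_k=\nu\prod_{p\le w_k}p$.

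The numbers of stage $k$ are the values at $x=n_k$ of at most $2(k+1)^3$ polynomials $\lambda(x)=\alpha x+\beta$, with $1\le\alpha<5^7$ and $\beta\equiv1\pmod\nu$. These polynomials are distinct by the growth of the $n_i$, and then the congruence shows that no two are proportional. Writing $\alpha$ in base $5$, we see that the only pair with $\lambda'=2\lambda-1$ is $(1+x,1+2x)$. Take $w_k$ larger than $w_{k-1}$, than $2(k+2)^3$, than every $|\alpha\beta'-\alpha'\beta|$, and than three times every $\beta$ and every number of an earlier stage.

Require $x\equiv n_{k-1}\pmod{W_{k-1}}$. Then each $\lambda(x)$ is congruent modulo $W_{k-1}$ to a number of stage $k-1$, or to $1$ if $k=1$. A prime $p\in(w_{k-1},w_k]$ exceeds every $\alpha$ and the number of polynomials, so some class modulo $p$ avoids all their roots. We obtain a progression modulo $W_k$ on which no $\lambda(x)$ has a prime factor at most $w_k$. Any large $x$ in it preserves (1). We now count the $x\le X$ in this progression, as $X\to\infty$.

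For (2), induction and the size of $w_k$ reduce us to the case where $|u|>w_k$, $u\mid\lambda(x)$ and $2u-1\mid\lambda'(x)$ for two polynomials of stage $k$. For given $u$, this confines $x$ to one class modulo $W_k|u(2u-1)|$. So the $u$ with $|u|\le X^{2/3}$ exclude $O_k(X/(W_kw_k)+X^{2/3})$ values of $x$. For larger $u$, the cofactors $v=\lambda(x)/u$ and $v'=\lambda'(x)/(2u-1)$ are $O(X^{1/3})$, and
\[
 2\lambda(x)/v-\lambda'(x)/v'=1.
\]
The pairs $(v,v')$ for which this is not an identity in $x$ exclude $O_k(X^{2/3})$ values. If it is an identity, then $2\alpha v'=\alpha'v$, so $v=v'$ because neither has a prime factor at most $w_k$. Then $v=2\beta-\beta'$ satisfies $|v|\le w_k$ and $v\equiv1\pmod\nu$, so $v=1$. Hence $\lambda'=2\lambda-1$ and $u=1+x$, as (2) permits.

For (3), the series $\sum p^{-19/10}$ and $\sum o(\pp)^{-1}\norm\pp^{-9/10}$ converge. The second does so because (E1) gives $\sum_{o(\pp)\le t}\norm\pp^{-9/10}=O(t^{3/10})$. For an integer $e>1$, the proportion of our $x$ with $e\mid\lambda(x)$ is zero if $e\le w_k$, is $O(1/e)$ if $e\le X/W_k$, and is $O(W_k/e)$ in all cases. So the mean contribution of stage $k$ to the sums in (3) is at most $O_k(1)$ times the tails $p>w_k$ and $o(\pp)>w_k$ of these series, plus $o(1)$.

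Taking first $w_k$ and then $X$ large, we find $x>5^8n_{k-1}$ that preserves (2) and contributes less than $2^{-k}$ to each sum. These conditions are decidable, so $w_k$ and $n_k$ can be found by search.
\end{proof}

\subsection{A Diophantine model with one unknown}

\begin{proof}[Proof of Theorem~\ref{T:one}(1)]
Fix a computable bijection $i\mapsto[i]$ from $\Z_{\ge0}$ to $\Z$ with $[0]=0$. Consider the numbers $1+n_i$ and $1+2n_i$, the $s(i,j,l)$ with $[i]+[j]=[l]$, and the $t(i,j,l)$ with $[i][j]=[l]$. Let $\cD$ be the set of their positive divisors. By Lemma~\ref{L:sequence}(1), $\cD$ is recursive and contains no other $s(i,j,l)$ or $t(i,j,l)$. Put
\begin{align*}
 \cT_1'&=\cS_\bad\cup\{\pp:o(\pp)\in\cD\},\\
 \cT_2'&=\{\pp:\pp\mid\varpi\}\cup\{\pp_n:n\notin\cD\text{ and all proper divisors of $n$ lie in }\cD\}.
\end{align*}
These sets are recursive. They are disjoint, since $o(\pp)\mid\nu$ when $\pp\mid\varpi$. By Lemma~\ref{L:sequence}(3), $\cT_1'$ has density $0$. The $\pp_n\in\cT_2'$ with $n$ prime have density $0$ by (E2). The composite $n$ that occur are products of primes in $\cD$, so $\sum n^{-9/10}$ converges over them. Since $\norm\pp_n\ge n/4$, the set $\cT_2'$ has density $0$.

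Let $\cT_1'\subseteq\cS\subseteq\cP_K-\cT_2'$ and $R=\OO_{K,\cS}$. Then $nP\in E'(R)$ if and only if $|n|\in\cD$. Let $C\subset E'\times E'\times\Aff^2$ be the curve consisting of the $(P_1,P_2,u,v)$ with
\[
 P_2=2P_1-P,\qquad x(P_1)=x(P)+\varpi u,\qquad y(P_1)=y(P)+\varpi v.
\]
At an $R$-point we have $P_1\equiv P\pmod\varpi$, so $P_1\in\Z P$. Lemma~\ref{L:sequence}(2) gives $P_1=(1+n_i)P$ for some $i$, and every $i\ge0$ occurs because $N_1\mid n_i$. We identify this point of $C$ with $[i]$.

The graph of addition now consists of the triples whose first components $P_1,P_1',P_1''$ satisfy
\[
 x\bigl(P+5(P_1-P)+5^2(P_1'-P)+5^3(P_1''-P)\bigr)=z
\]
for some $z\in R$. The left side is a morphism $C^3\to\PP^1$, so this equation defines a closed subvariety of $C^3\times\Aff^1$. Thus $z$ is the only unknown. For multiplication use $5^4,5^5,5^6$.
\end{proof}

\subsection{Plane cubics}

\begin{proof}[Proof of Theorem~\ref{T:one}(2)]
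The $N_k$ are unbounded, each divides the next, and their prime factors divide $N_1\norm(\varpi)$. So we can compute $k_0<k_1<\cdots$ such that the numbers $D_e=N_{k_e}$ are strictly increasing, exceed $2$, and have the same prime factors. The classes
\[
 \Gamma_e=(1+D_e)+D_{e+1}\Z
\]
are reduced and pairwise disjoint, and none contains $1$. Let $e_1,e_2,\dots$ be a computable enumeration of a nonrecursive subset of $\Z_{\ge0}$. Apply (E3) with $\ell_i\in\Gamma_{e_i}$. Since $\ell_i\equiv1\pmod{N_1}$, no prime factor of $\varpi$ lies in $\cT_1$. Put $\cT_1''=\cT_1$ and $\cT_2''=\cT_2\cup\{\pp:\pp\mid\varpi\}$.

Given $e$, let $k=k_{e+1}$, and compute $(x_0,y_0)\in\OO_K^2$ congruent to $(1+D_e)P$ modulo $\varpi^k$. Substitute $x=x_0+\varpi^ku$ and $y=y_0+\varpi^kv$ in the equation of $E'$. For $\cS$ as in the theorem, the zeros of the resulting cubic in $\OO_{K,\cS}^2$ correspond to the $\cS$-integral points congruent to $(1+D_e)P$ modulo $\varpi^k$. These are the $\cS$-integral points $nP$ with $n\in\Gamma_e$. Neither $\pm1$ nor any $-\ell_i$ lies in $\Gamma_e$. By (E3), the cubic has a zero if and only if $e=e_i$ for some $i$, and this is undecidable.
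\end{proof}

\end{document}
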